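\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\HFhat}{\widehat{\operatorname{HF}}}
\newcommand{\HFKhat}{\widehat{\operatorname{HFK}}}
\newcommand{\Khred}{\widetilde{\operatorname{Kh}}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\title[Khovanov homology and tangle unknotting number one]{Khovanov homology and tangle unknotting number one: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Watson showed that Khovanov homology detects the unknot among knots of tangle unknotting number one. We give a proof in which an elementary argument in the cube of resolutions replaces the rational surgery formula, the detection of fibered knots, and the computer calculation.
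\end{abstract}

\maketitle

\section{Introduction}

Whether a quantum invariant can recognize the trivial knot was asked first of the Jones polynomial \cite{Jones} and later of its categorification \cite{Kh2000}. For Khovanov homology, one of the earliest answers is due to Hedden and Watson \cite{HW}. This note gives a simpler proof of their result.

\begin{theorem}[Hedden--Watson]\label{thm:main}
A knot $K\subset S^3$ of tangle unknotting number one is trivial if and only if $\rk\Khred(K)=1$.
\end{theorem}

We write $\Khred$ for reduced Khovanov homology \cite{Kh2003}. All Khovanov and Floer groups have coefficients in $\bZ_2$. The hypothesis means that a single replacement of a rational tangle, for instance a crossing change, unties $K$ (Definition \ref{def:tangle}). As in \cite{HW}, the theorem applies to arbitrary knots through their satellites.

\begin{corollary}\label{cor:satellite}
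Let $P$ be a pattern whose satellites $P(K)$ all have tangle unknotting number one, and for which $P(K)$ is trivial exactly when $K$ is. Then $K$ is trivial if and only if $\rk\Khred(P(K))=1$.
\end{corollary}

The two-fold branched cover of a knot as in Theorem \ref{thm:main} is a surgery on some knot $J\subset S^3$. Hedden and Watson pass at once to the Floer homology of this cover. They use the rational surgery formula \cite{OSrational}, a genus bound \cite{KMOS} and Ghiggini's theorem on genus one fibered knots \cite{Ghiggini} to show that $J$ is trivial or a trefoil. To exclude the trefoil they invoke the uniqueness of its strong inversion, identify the branch set, and find its Khovanov homology by computer.

We use none of these steps. Instead we show, inside Khovanov homology, that if a non-trivial surgery on $J$ has a branch set of rank one, then so do \emph{both} the $+1$ and the $-1$ surgery (Proposition \ref{prp:main}). Only the unknot has L-space surgeries of both signs, so no exceptional case arises. The proof is not free of Floer homology. It keeps the rank inequality for branched covers, the description of knot Floer homology for knots with L-space surgeries, and genus detection. All three already underlie the argument of \cite{HW}.

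Kronheimer and Mrowka \cite{KM} have since proved that Khovanov homology detects the unknot among all knots, and other proofs are due to Dowlin \cite{Dowlin} and Nahm \cite{Nahm}. Each of these long papers constructs a new spectral sequence, and we do not use them. Our main tool is the sum of two known deformations of the Khovanov differential: that of Batson and Seed \cite{BS}, and the basepoint action studied by Hedden and Ni \cite{HN} and by Lipshitz and Sarkar \cite{LS}. The idea of finishing with L-space surgeries of both signs comes from Watson's work on strong inversions \cite{Watson}. Proposition \ref{prp:main} is close in spirit to the restrictions on immersed curve invariants discussed by Kotelskiy, Watson and Zibrowius \cite{KWZ}, but its proof needs none of that theory.

\section{Rational fillings and their branched covers}\label{sec:tangles}

A \emph{tangle} is a 3-ball containing two disjoint properly embedded arcs. It is \emph{rational} if it is homeomorphic to the trivial tangle or, equivalently, if its two-fold branched cover is a solid torus \cite{Lickorish}. We write $\Sigma^2_L$ for the two-fold cover of $S^3$ branched along a link $L$.

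\begin{definition}\label{def:tangle}
A knot has tangle unknotting number one if it is a union of tangles $T\cup R$, where $R$ is rational and $T\cup R'$ is the unknot for some rational tangle $R'$.
\end{definition}

The cover of $T\cup R'$ is $S^3$, so the cover of $T$ is the exterior $M$ of a knot $J\subset S^3$. Let $\mu$ and $\lambda$ be its meridian and longitude. We use the standard dictionary of Conway and Montesinos \cite{Conway,Montesinos}. The rational tangles that can be glued to $T$ correspond to the slopes $r$ on $\partial M$, and the resulting \emph{filling} $T(r)$ satisfies
\[\Sigma^2_{T(r)}\cong S^3_r(J).\]
For any basis $\alpha,\beta$ of $H_1(\partial M;\bZ)$, there is a diagram of $T$ whose two crossingless closures are the fillings $\alpha$ and $\beta$. In this diagram, the filling $\alpha+m\beta$ is obtained by putting $|m|$ half twists into the two closing arcs of the filling $\alpha$, with handedness determined by the sign of $m$. In particular, the two closures with one new crossing are the fillings $\alpha\pm\beta$.

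The determinant of $T(p/n)$ is $|p|$. A filling has at most two components, and knots have odd determinant. So if $p$ is even there are two components, each containing one of the closing arcs. Put
\[K_m=T(1/m)\quad(m\in\bZ),\qquad L=T(0).\]
We record what will be needed.

\begin{lemma}\label{lem:family}
The knot $K_0$ is trivial, and $L$ is a two-component link. If $T\cup R$ has determinant one, then it equals $K_n$ for some $n\in\bZ$.
\end{lemma}

\section{Two-component links of rank two}\label{sec:links}

Let $D$ be a diagram of a link with a basepoint $z_0$. The reduced complex $C(D)$ is a direct sum over the complete resolutions of $D$. Each summand is the commutative $\bZ_2$-algebra with one variable of square zero for each circle, where the variable of the circle through $z_0$ is set to zero. The differential is $d=\sum_c d_c$, where $d_c$ is the saddle map from the $0$-resolution to the $1$-resolution of the crossing $c$. It has degree $(1,0)$ in the bigrading $(h,q)$, which is normalized so that the unknot has its homology in degree $(0,0)$.

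The graded Euler characteristic is the Jones polynomial $V(t)$, a generator of degree $(h,q)$ contributing $(-1)^h(-t^{1/2})^q$. Hence $\rk\Khred$ is at least the determinant $|V(-1)|$. For a two-component link it is also at least $|V(1)|=2$.

A point $z$ of $D$ gives an operator $x_z$ of degree $(0,-2)$, namely multiplication by the variable of the circle through $z$. It commutes with all saddle maps, and $x_z^2=0=x_{z_0}$. If $S$ is a saddle joining two arcs that contain points $y$ and $z$, and $\bar S$ is the reverse saddle, then the formulas for merging and splitting circles give
\begin{equation}\label{eq:neck}
\bar S S=x_y+x_z.
\end{equation}
Let $\eta_c$ be the reverse of $d_c$, taken to be zero on summands where $c$ has its $0$-resolution. It has degree $(-1,-2)$. Saddles at different crossings commute, so \eqref{eq:neck} gives
\begin{equation}\label{eq:slide}
d\eta_c+\eta_cd=x_y+x_z
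\end{equation}
whenever $y$ and $z$ lie on one strand, just before and just after $c$.

Suppose now that the link has two components, and let $X=x_z$ for a point $z$ on the unmarked one. The induced map $X_*$ on $\Khred$ is an invariant of the pointed link \cite{HN,LS}. Indeed, Reidemeister moves on $S^2$ can be kept away from $z_0$, and \eqref{eq:slide} lets us slide $z$ out of their way. For a split link we have
\begin{equation}\label{eq:split}
\ker X_*=\operatorname{im}X_*.
\end{equation}
This observation is due to Shumakovitch \cite{Shumakovitch}: in a split diagram, the sum $\nu$ of the derivatives $\partial/\partial x$ over the circles coming from the unmarked component is a chain map, and $\nu X+X\nu=1$.

\begin{lemma}\label{lem:two}
Suppose that the reduced Khovanov homology of a two-component link has a homogeneous basis $u,v$ with $\deg u-\deg v=(i,j)$ and $j\ge0$. Then $j\le 2i+2$. Moreover, if $i=0$ then $X_*u=v$.
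\end{lemma}

\begin{proof}
Call a crossing \emph{mixed} if it involves both components. Following \cite{BS}, let $\eta$ be the sum of the $\eta_c$ over the mixed crossings. Set
\[\partial=d+X+\eta.\]
Add up \eqref{eq:slide} while traveling once around the unmarked component. Its self-crossings are met twice, the mixed crossings are met once, and the right-hand sides cancel in pairs. Thus $d\eta+\eta d=0$. The operators $d$, $X$ and $\eta$ therefore commute. Each has square zero, so $\partial^2=0$.

We claim that $\partial$ is acyclic. Switching a mixed crossing $c$ merely exchanges $d_c$ and $\eta_c$, so it does not change the ungraded complex $(C(D),\partial)$. To prove the claim we may therefore assume that one component lies above the other, so that the link is split. Filter $d+X$ by $q$. The first page of the spectral sequence is $(\Khred,X_*)$, so $d+X$ is acyclic by \eqref{eq:split}. Next, $d+X$ raises the grading $2h-q$ by two, while $\eta$ preserves it. So the leading term of $\partial$ in this grading is acyclic, and hence so is $\partial$.

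Return to the original diagram. Choose a bigraded splitting $C(D)=H\oplus A\oplus dA$, with $d$ zero on $H$ and injective on $A$, and identify $H$ with $\Khred$. Let $\pi$ be the projection to $H$. Let $g$ be the inverse of $d$ on $dA$ and zero on $H\oplus A$, so that $g$ has degree $(-1,0)$. Since $\theta=X+\eta$ lowers $q$, the component of $\partial$ from $A$ to $dA$ is invertible. Canceling it by Gaussian elimination leaves the acyclic differential
\[\sum_{k\ge1}\pi\,\theta\,(g\theta)^{k-1}\]
on $H$. The $k$th term lowers $q$ by exactly $2k$ and lowers $h$ by at least $k-1$. Some term is non-zero, and it must send $u$ to $v$. For this term $j=2k$ and $i\ge k-1$, which gives $j\le 2i+2$. If $i=0$ then $k=1$, so $(X_*+\eta_*)u=v$. In that case $\eta_*u=0$, because $\eta$ lowers $h$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

We quote three results of Ozsv\'ath and Szab\'o, in their usual form over $\bZ_2$. A rational homology sphere $Y$ is called an \emph{L-space} if $\rk\HFhat(Y)=|H_1(Y;\bZ)|$.
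\begin{itemize}
\item[(A)] Every knot $K$ satisfies $\det K\le\rk\HFhat(\Sigma^2_K)\le\rk\Khred(K)$ \cite[Corollary 1.2]{OSbranched}.
\item[(B)] If a positive integer surgery on $J$ is an L-space, then $\HFKhat(J)$ has rank one in Maslov grading zero and vanishes in positive Maslov gradings \cite[Theorem 1.2]{OSlens}.
\item[(C)] The genus of $J$ is the top Alexander grading of $\HFKhat(J)$. In particular, only the unknot has $\rk\HFKhat(J)=1$ \cite[Theorem 1.2]{OSgenus}.
\end{itemize}
They are used only in the last paragraph of this section.

The unknot has rank one. Conversely, let $K$ have tangle unknotting number one and $\rk\Khred(K)=1$. Its determinant is odd and at most one, so $K=K_n$ in the notation of Lemma \ref{lem:family}. If $n=0$ there is nothing to prove. Otherwise the following applies.

\begin{proposition}\label{prp:main}
If $\rk\Khred(K_n)=1$ for some $n\ne0$, then $\Khred(K_1)$ and $\Khred(K_{-1})$ both have rank one.
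\end{proposition}

\begin{proof}
Place the basepoint $z_0$ at an endpoint of $T$. It suffices to show that
\begin{equation}\label{eq:goal}
\rk\Khred(L)=2\qquad\text{and}\qquad X_*\ne0\ \text{ on }\Khred(L).
\end{equation}
To see this, use the diagram of $T$ for the basis $\mu,\lambda$, and define $X$ by a point on the closing arc of $L$ that misses $z_0$. The complexes of $K_1$ and $K_{-1}$ are, in some order, the mapping cones of the saddle $S\colon C(L)\to C(K_0)$ and of its reverse $\bar S$. By \eqref{eq:neck} we have $\bar SS=X$. So \eqref{eq:goal} implies that $S_*$ and $\bar S_*$ are non-zero. Since $\Khred(K_0)$ has rank one, each cone has homology of rank $2+1-2=1$.

\medskip
\noindent\emph{The case $|n|\ge2$.} Keep the same diagram. For $m\ge1$ let $B_m$ be the total complex of
\[C(L)\xrightarrow{\ X\ }C(L)\xrightarrow{\ X\ }\cdots\xrightarrow{\ X\ }C(L)\qquad(m\text{ copies}),\]
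and let $b_m$ be the rank of its homology. By the standard simplification of a twist region (\cite[Section 6.2]{Kh2000}; see also \cite[Section 2]{Manion}), $C(K_n)$ is homotopy equivalent to the cone of a map between $C(K_0)$ and $B_{|n|}$, whose direction depends on the sign of $n$. Hence $b_{|n|}\le 1+1=2$.

Now $B_m$ is the quotient of the complex $(C(L)[w],\,d+wX)$ by the injective map $w^m$. By the long exact sequence, $b_m$ is the sum of the dimensions of the kernel and cokernel of $w^m$ on the homology of that complex. Neither dimension decreases as $m$ grows. Therefore
\[2\le\rk\Khred(L)=b_1\le b_2\le b_{|n|}\le2.\]
Since $B_2$ is the cone of $X$, we also have $b_2=2b_1-2\rk X_*$. This proves \eqref{eq:goal}.

\medskip
\noindent\emph{The case $|n|=1$.} First note that if a knot has $\Khred$ of rank one, then the generator has degree $(0,0)$. Indeed, $q=0$ because $V'(1)=0$ for every knot \cite{Jones}. And $h=0$ because the rational Khovanov homology of a knot is non-zero in homological degree zero \cite{Lee}, a property which passes to $\bZ_2$ coefficients and then to the reduced theory.

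Take the diagram of $T$ for the basis $\mu,\ \mu+n\lambda$, and let $N$ be its number of crossings. Its crossingless closures represent $K_0$ and $K_n$. Label them $D_0$ and $D_1$ so that their numbers of negative crossings satisfy $a_0\ge a_1$, and put $e=a_0-a_1$. Let $D$ be the closure with one new crossing whose $0$-resolution is $D_0$ and whose $1$-resolution is $D_1$. It represents one of the two-component links $T(0)$ and $T(2n)$.

Before the overall grading shifts are applied, the generator for $D_s$ has degree $(a_s,\,3a_s-N)$. In the mapping cone $C(D)$, the part coming from $D_1$ is raised by $(1,1)$. So the generators $u$ from $D_0$ and $v$ from $D_1$ satisfy
\[\deg u-\deg v=(e-1,\ 3e-1).\]
All quantum gradings in $C(D)$ have the same parity, so $e$ is odd, and in particular $e\ge1$. The connecting map preserves $q$ and therefore vanishes. Thus $u,v$ give a basis of $\Khred(D)$.

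Lemma \ref{lem:two} now gives $3e-1\le2e$, so $e=1$. Then $\deg u-\deg v=(0,2)$, and the same lemma gives $X_*u=v$. Finally, the contributions of $u$ and $v$ to $V(-1)$ cancel, whereas $T(2n)$ has determinant two. So $D$ represents $T(0)=L$, and \eqref{eq:goal} holds.
\end{proof}

\begin{remark}
The analogous statement for the Floer homology of the covers is false: the $+1$ and $-1$ surgeries on the right-handed trefoil have $\HFhat$ of ranks $1$ and $3$. This is why the trefoil needs separate treatment if {\rm(A)} is applied first.
\end{remark}

By Proposition \ref{prp:main} and (A), both $S^3_1(J)$ and $S^3_{-1}(J)$ are L-spaces. So (B) applies to $J$ and to its mirror image. Mirroring negates the Maslov grading on $\HFKhat$ \cite{OSknots}, so $\HFKhat(J)$ lies entirely in grading zero and has rank one. By (C), $J$ is the unknot. Hence $\Sigma^2_K\cong S^3_{1/n}(J)\cong S^3$. By Waldhausen \cite{Waldhausen}, a knot whose two-fold branched cover is $S^3$ is trivial. This proves Theorem \ref{thm:main}.\qed

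\section{Satellites that recognize the unknot}

For a pattern as in Corollary \ref{cor:satellite}, Theorem \ref{thm:main} says that $\Khred(P(K))$ has rank one exactly when $P(K)$ is trivial. By hypothesis this happens exactly when $K$ is trivial, and the corollary follows.

The basic examples, taken from \cite{HW}, are the untwisted Whitehead double and the $(2,\pm1)$-cables. The double is untied by changing a crossing in its clasp. The cables are untied by replacing the crossing of the pattern with a cap and a cup. Each of these satellites is trivial when $K$ is, and otherwise has an incompressible companion torus in its exterior.

\end{document}
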